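# Parsimonious logic has the full strength of higher-order arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parsimonious logic is a variant of linear logic with neither contraction nor digging, in which $!A$ is a type of streams. Its known characterisations of complexity classes all restrict polymorphism. We study what happens when that restriction is lifted, and prove that higher-order parsimonious linear logic represents exactly the provably total functions of higher-order arithmetic. More precisely, the parsimonious system of order $n+1$ simulates Girard's $\mathsf F_n$. The second-order system therefore represents every function of Gödel's $\mathsf T$, and the third-order system every function of System $\mathsf F$. This holds even if only closed terms may be promoted, and although no duplicable modality is definable. The proof compiles a non-linear program into closed code that passes around a single linear store.

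## 1. Introduction

Light logics bound the cost of normalisation by weakening the exponential rules of linear logic. In light linear logic [Gir98] and soft linear logic [Laf04] the bound comes from those rules alone, and survives any amount of polymorphism.

Mazza's *parsimonious logic* [Maz14, Maz15] is also obtained by weakening the exponentials. It rejects contraction, $!A\multimap\ !A\otimes\ !A$, and digging, $!A\multimap\ !!A$. It keeps absorption, $!A\multimap A\otimes\ !A$, which pops the head of a stream. With simple types it captures logarithmic space [Maz15]. With quantifiers instantiated only by $!$-free types, it captures polynomial time and its non-uniform version [MT15]. Acclavio, Curzi and Guerrieri isolated a subsystem of linear logic with the same stream reading [ACG24a]. They showed that its finitary and non-wellfounded second-order extensions capture $\mathbf{FP}$ and $\mathbf{FP}/\mathsf{poly}$ [ACG24b].

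Those polynomial bounds combine two restrictions, one on the exponentials and one on instantiation. It is observed in [ACG24b] that exponentiation becomes representable when the second is removed. This leaves a basic question: *how much does parsimony restrict computation by itself?*

There are reasons to expect a strong restriction. Boxes can be copied only one at a time, and their nesting depth never grows. Moreover, Dal Lago proved that Gödel's $\mathsf T$ without contraction, and with closed step functions, defines only the primitive recursive functions [DL09]. A primitive recursive bound for second-order parsimonious logic is thus a natural guess. We recall it being conjectured by Mazza, although we cannot point to a printed statement. The guess is false.

**Contributions.** We consider the parsimonious type system $\mathsf{PF}_n$ of order $n$, with unrestricted instantiation, and its fragment $\mathsf{PF}^c_n$, in which only closed terms are promoted. Let $\mathcal P_n$ and $\mathcal P^c_n$ be the classes of numerical functions they represent. Let $\mathcal F_n$ be the class for Girard's $\mathsf F_n$, with $\mathsf F_1$ being Gödel's $\mathsf T$. We prove the inclusions

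$$\mathcal F_1\ \subseteq\ \mathcal P^c_2\ \subseteq\ \mathcal P_2\ \subseteq\ \mathcal F_2\ \subseteq\ \mathcal P^c_3\ \subseteq\ \mathcal P_3\ \subseteq\ \mathcal F_3\ \subseteq\ \cdots$$

by a soundness theorem (Theorem 4.1) and a completeness theorem (Theorem 5.9). Consequently:

- higher-order parsimonious logic represents exactly the provably total functions of higher-order arithmetic;
- at order two, which is the order studied in [ACG24b], it represents every provably total function of Peano arithmetic;
- at order three, it represents every provably total function of second-order arithmetic.

Giving up contraction and digging thus costs at most one order of quantification. We do not determine whether it costs exactly one. In particular, the exact class $\mathcal P_2$ remains open.

The results relate to earlier work as follows.

- *Recovering contraction.* Linear logic with fixed points obtains its strength by defining an exponential modality [Bae12, CD23]. That is impossible here (Proposition 3.4). The linear calculus of [AFFM10] has the power of $\mathsf T$ because its iterator accepts step functions with free variables. Our step functions are closed already when they are typed, as in [DL09].
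- *Possible worlds.* Our translation adapts the technique of O'Hearn and Reynolds [OR00], in which worlds are types, the store is passed linearly, and procedures are polymorphic in future worlds. Their target calculus keeps non-linear functions to interpret procedures. We put the $\lambda$-bound variables themselves in the store, which removes the need for such functions. We also borrow the separation of closed code from its environment from typed closure conversion [MMH96], and the interpretation of types by stacks from Krivine [Kri09].

**Outline of the paper.** Section 2 recalls the systems $\mathsf F_n$ and Krivine's machine. Section 3 defines the parsimonious systems. Sections 4 and 5 prove soundness and completeness.

## 2. Preliminary notions

### 2.1. The systems $\mathsf F_n$

*Kinds* are generated by $\kappa::=*\mid\kappa\Rightarrow\kappa$. Their *order* is given by

$$\mathrm{ord}(*)=2,\qquad \mathrm{ord}(\kappa\Rightarrow\kappa')=\max(\mathrm{ord}(\kappa)+1,\mathrm{ord}(\kappa')).$$

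Type constructors are the well-kinded expressions

$$A::=X\mid\iota\mid A\to A\mid\forall X.A\mid\lambda X.A\mid A\,A,$$

taken up to $\beta$-conversion. *Types* are the constructors of kind $*$.

**Definition 2.1.** $\mathsf F_\omega$ is Girard's higher-order polymorphic $\lambda$-calculus with a type $\iota$ of numbers. We have $0:\iota$, and for $M:\iota$ and any type $A$ we have

$$\mathsf S\,M:\iota,\qquad \mathsf{It}\,M:I(A),\qquad\text{where } I(A):=(A\to A)\to A\to A.$$

Reduction consists of $\beta$ and the rule $\mathsf{It}\,\bar k\to\hat k$, where

$$\bar k:=\mathsf S^k0,\qquad \hat 0:=\lambda f.\lambda x.x,\qquad \widehat{k+1}:=\lambda f.\lambda x.\,\hat k\,f\,(f\,x).$$

A derivation has *order $n$* if all its type variables, free or bound, have kinds of order at most $n$. These derivations form $\mathsf F_n$. For $1\le n\le\omega$, the class $\mathcal F_n$ consists of the functions $\mathbb N^r\to\mathbb N$ defined by closed terms of $\mathsf F_n$ of type $\iota\to\dots\to\iota$.

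The term $\hat k$ is $\beta$-equal to the $k$-th Church numeral, so $\mathsf{It}$ is the usual iterator. Thus $\mathsf F_1$, which has no type variables, is Gödel's $\mathsf T$, and $\mathsf F_2$ is System $\mathsf F$ with numbers. We use the following standard facts.

**Theorem 2.2** ([Göd58, Gir72, GLT89]). *Reduction in $\mathsf F_\omega$ is confluent and strongly normalising, and closed terms of type $\iota$ reduce to numerals. The classes $\mathcal F_1$, $\mathcal F_2$ and $\mathcal F_\omega$ are the provably total recursive functions of first-order, second-order and higher-order Peano arithmetic, respectively.*

### 2.2. Guarded derivations and Krivine's machine

It is convenient to attach each quantifier to an arrow, and to work with the untyped terms

$$M::=x\mid\lambda x.M\mid M\,M\mid 0\mid\mathsf S\,M\mid\mathsf{It}\,M.$$

**Definition 2.3.** *Guarded* type constructors use $\to$ and $\forall$ only in the form $\forall\vec X.(A\to B)$, with $\vec X$ possibly empty. *Guarded derivations* use the rules for variables, $0$, $\mathsf S$ and $\mathsf{It}$, together with

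$$\frac{\Gamma,x:A\vdash M:B\qquad\vec X\text{ not free in }\Gamma}{\Gamma\vdash\lambda x.M:\forall\vec X.(A\to B)}\qquad\quad\frac{\Gamma\vdash M:\forall\vec X.(A\to B)\qquad\Gamma\vdash N:A[\vec C/\vec X]}{\Gamma\vdash M\,N:B[\vec C/\vec X]}$$

**Lemma 2.4.** *Every $f\in\mathcal F_n$ is defined by a closed term that has a guarded derivation of order $n$ at type $\iota\to\dots\to\iota$.*

*Proof.* Replace $\forall X.A$ by $\forall X.(\iota\to A)$, replace $\Lambda X.M$ by $\lambda d.M$ with $d$ fresh, and replace a type application $M\,A$ by $M\,0$. Then erase the type annotations. This transformation commutes with substitution, preserves typing and order, and maps reduction steps to reduction steps. ∎

A *closure* is a pair $(M,\eta)$, where the *environment* $\eta$ maps the free variables of $M$ to closures. This is an inductive definition. A *stack* $\pi$ is a list of closures, and $\varepsilon$ is the empty stack.

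**Definition 2.5** (Krivine's machine [Kri07], with numbers). The relation $(M,\eta,\pi)\downarrow m$ is generated by these clauses:

1. $(x,\eta,\pi)\downarrow m$ if $\eta(x)=(N,\eta_1)$ and $(N,\eta_1,\pi)\downarrow m$.
2. $(M\,N,\eta,\pi)\downarrow m$ if $(M,\eta,(N,\eta)\cdot\pi)\downarrow m$.
3. $(\lambda x.M,\eta,\gamma\cdot\pi)\downarrow m$ if $(M,\eta[x\mapsto\gamma],\pi)\downarrow m$.
4. $(0,\eta,\varepsilon)\downarrow0$.
5. $(\mathsf S\,M,\eta,\varepsilon)\downarrow m+1$ if $(M,\eta,\varepsilon)\downarrow m$.
6. $(\mathsf{It}\,M,\eta,\pi)\downarrow m$ if $(M,\eta,\varepsilon)\downarrow k$ and $(\hat k,\emptyset,\pi)\downarrow m$.

**Lemma 2.6.** *If a closed term $M$ has a guarded derivation at type $\iota$ and is convertible to $\bar m$, then $(M,\emptyset,\varepsilon)\downarrow m$.*

*Proof.* This is the usual adequacy of the machine. Read a configuration as a closed term by performing its substitutions. The machine then carries out weak head reduction, first evaluating the arguments of $\mathsf S$ and $\mathsf{It}$. Only finitely many steps can occur between two reductions. Since $M$ is the erasure of a term of $\mathsf F_\omega$, evaluation terminates, and typing prevents it from getting stuck. Confluence identifies the result with $m$. ∎

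## 3. Higher-Order Parsimonious Linear Logic

### 3.1. The type systems $\mathsf{PF}_n$ and $\mathsf{PF}^c_n$

Parsimonious type constructors and terms are given by

$$A::=X\mid A\multimap A\mid\ !A\mid\forall X.A\mid\lambda X.A\mid A\,A,$$
$$t::=x\mid\lambda x.t\mid t\,t\mid\ !t\mid\mathsf{pop}\mid\mathsf{disc}\mid\mathsf{ap}.$$

In a *box* $!t$, the term $t$ must be closed. Tuples and existential types are abbreviations:

$$\exists\vec X.\,A_1\otimes\dots\otimes A_k:=\forall Y.\,(\forall\vec X.\,A_1\multimap\dots\multimap A_k\multimap Y)\multimap Y,$$
$$\langle t_1,\dots,t_k\rangle:=\lambda z.\,z\,t_1\cdots t_k,\qquad \mathsf{let}\ \langle\vec x\rangle=t\ \mathsf{in}\ t':=t\,(\lambda\vec x.t').$$

The empty tensor is written $\mathbf 1$.

**Definition 3.1.** The system $\mathsf{PF}_\omega$ has the rules below, where $\Gamma$ and $\Delta$ are disjoint:

$$\frac{}{x:A\vdash x:A}\qquad\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\multimap B}\qquad\frac{\Gamma\vdash t:A\multimap B\quad\Delta\vdash u:A}{\Gamma,\Delta\vdash t\,u:B}$$

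$$\frac{\Gamma\vdash t:A\quad X\text{ not free in }\Gamma}{\Gamma\vdash t:\forall X.A}\qquad\frac{\Gamma\vdash t:\forall X.A}{\Gamma\vdash t:A[B/X]}\qquad\frac{\vdash t:A}{\vdash\ !t:\ !A}$$

$$\vdash\mathsf{pop}:\ !A\multimap A\otimes\ !A\qquad\vdash\mathsf{disc}:\ !A\multimap\mathbf 1\qquad\vdash\mathsf{ap}:\ !(A\multimap B)\multimap\ !A\multimap\ !B$$

Reduction is generated by the following rules, applied anywhere outside boxes:

$$(\lambda x.t)\,u\to t[u/x],\quad\ \mathsf{pop}\ !t\to\langle t,!t\rangle,\quad\ \mathsf{disc}\ !t\to\langle\rangle,\quad\ \mathsf{ap}\ !t\ !u\to\ !(t\,u).$$

For $n\ge2$, the system $\mathsf{PF}_n$ consists of the derivations of order $n$. Its *closed fragment* $\mathsf{PF}^c_n$ omits $\mathsf{ap}$.

The usual linear introduction and elimination rules for $\otimes$, $\mathbf 1$ and $\exists$ are derivable. Also, $\mathsf{let}\ \langle\vec x\rangle=\langle\vec t\,\rangle\ \mathsf{in}\ t'$ reduces to $t'[\vec t/\vec x]$.

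**Remark 3.2.** The constants $\mathsf{pop}$ and $\mathsf{disc}$ express absorption and weakening on $!$-types. Boxes together with $\mathsf{ap}$ express functorial promotion. Hence $\mathsf{PF}_2$ is a term calculus for the intuitionistic part of the system $\mathsf{PLL}_{2\ell}$ of [ACG24b], without the side condition on instantiation. Mazza's logic has co-absorption and general weakening in addition. Our completeness proof needs only the closed fragment, so it applies to all these variants.

### 3.2. Representability

Let $\mathbf N:=\forall X.\,!(X\multimap X)\multimap X\multimap X$, and define

$$\mathsf{zero}:=\lambda s.\lambda z.\,\mathsf{let}\ \langle\rangle=\mathsf{disc}\,s\ \mathsf{in}\ z,$$
$$\mathsf{succ}:=\lambda n.\lambda s.\lambda z.\,\mathsf{let}\ \langle f,s'\rangle=\mathsf{pop}\,s\ \mathsf{in}\ f\,(n\,s'\,z).$$

These have types $\mathbf N$ and $\mathbf N\multimap\mathbf N$. Put $\underline k:=\mathsf{succ}^k\,\mathsf{zero}$. By induction on $k$,

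$$\underline k\ !t\ u\ \to^*\ t^k\,u.\tag{1}$$

**Definition 3.3.** A term $\vdash t:\mathbf N\multimap\dots\multimap\mathbf N$ *represents* $f:\mathbb N^r\to\mathbb N$ if

$$t\,\underline{k_1}\cdots\underline{k_r}\to^*\underline{f(k_1,\dots,k_r)}$$

for all $k_1,\dots,k_r$. The functions representable in $\mathsf{PF}_n$ and in $\mathsf{PF}^c_n$ form the classes $\mathcal P_n$ and $\mathcal P^c_n$.

### 3.3. No duplicable modality is definable

One might hope to prove completeness by defining a stronger modality and applying Girard's translation of intuitionistic logic. The next proposition rules this out, even if the modality may use any fixed number of nested boxes.

**Proposition 3.4.** *There are no type $D$ and number $d$ such that $!^dX\multimap D$, $\ D\multimap X$ and $D\multimap D\otimes D$ are all inhabited in $\mathsf{PF}_\omega$.*

*Proof.* We give a quantale model in which the value of a type is a cost. Let $Q$ consist of $0$, the ordinals $n\omega^e$ with $1\le n<\omega$ and $e<\omega$, and a top element $\infty$. This is a well-order with all suprema.

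Put $n\omega^e+m\omega^e:=(n+m)\omega^e$, and $a+b:=\max(a,b)$ in all other cases. This operation is associative, commutative and monotone, with unit $0$. Let $a\multimap b$ be the least $c$ with $c+a\ge b$. Define

$$!0:=0,\qquad !(n\omega^e):=\omega^{e+1},\qquad !\infty:=\infty.$$

Interpret kinds by full function spaces over $Q$, and $\forall$ by suprema. The unit type has value $0$. A tensor has value

$$\sup_y\big((a\multimap b\multimap y)\multimap y\big)=a+b,$$

since every term of the supremum is at most $a+b$, and $y=a+b$ attains it.

If $\Gamma\vdash t:A$, then the sum of the values in $\Gamma$ is at least the value of $A$. This follows by induction on derivations. The exponential cases use monotonicity of $!$ and the relations

$$!0=0,\qquad !a=a+\ !a,\qquad !(a+b)\le\ !a+\ !b.$$

Now give $X$ the value $\omega^0$, and let $z$ be the value of $D$. The three inhabited types give $\omega^d\ge z\ge\omega^0$ and $z\ge z+z$. But only $0$ and $\infty$ satisfy $z\ge z+z$. ∎

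## 4. Soundness

**Theorem 4.1** (Soundness). *For $2\le n\le\omega$, we have $\mathcal P_n\subseteq\mathcal F_n$.*

*Proof.* On types, erase $!$ and replace $\multimap$ by $\to$. On terms, define $|\cdot|$ homomorphically, with

$$|!t|:=|t|,\qquad|\mathsf{pop}|:=\lambda x.\langle x,x\rangle,\qquad|\mathsf{disc}|:=\lambda x.\langle\rangle,\qquad|\mathsf{ap}|:=\lambda x.x.$$

A derivation for $t$ in $\mathsf{PF}_n$ yields a term of $\mathsf F_n$ whose type erasure is $|t|$. Each step $t\to t'$ gives a $\beta$-step $|t|\to|t'|$. Moreover, $|\underline k|$ is $\beta$-equal to the $k$-th Church numeral.

So if $t$ represents $f$, the associated term of $\mathsf F_n$ computes $f$ on Church numerals. Compose it with $\lambda x.\Lambda X.\,\mathsf{It}\,x$ on the inputs, and with $\lambda c.\,c\,\iota\,(\lambda x.\mathsf S\,x)\,0$ on the output. The result defines $f$ on $\iota$. ∎

## 5. Completeness

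We keep all source variables, as streams, in one linear value called the *world*. A source term is compiled into closed code that receives the world, pops the variables it needs, and returns the world. Closed code can be boxed, so it can in turn be stored as a stream and used any number of times.

The difficulty is that the world contains code that must be run on the world itself. A direct typing would need a recursive type. Instead, stored code is polymorphic in the world on which it will run. It receives a stream of *accessors* that lead back to the world in which it was created.

Fix $n\ge1$. Throughout this section, source derivations are guarded and have order $n$, and target derivations are in $\mathsf{PF}^c_{n+1}$.

### 5.1. Worlds and accessors

Define

$$\mathsf{St}(U,A):=U\multimap A\otimes U,\qquad\mathsf{Acc}(W,U):=\forall Y.\,\mathsf{St}(W,Y)\multimap\mathsf{St}(U,Y).$$

An accessor turns a computation on the world $W$ into one on the world $U$. We use the notation

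$$\mathsf{ret}\ t:=\lambda u.\langle t,u\rangle,\qquad (x\leftarrow t;\ t'):=\lambda u.\,\mathsf{let}\ \langle x,u'\rangle=t\,u\ \mathsf{in}\ t'\,u'.$$

The next three terms deal with a world extended by $k$ streams $\vec s=s_1,\dots,s_k$:

$$\begin{aligned}
\mathsf{old}&:=\lambda g.\lambda p.\,\mathsf{let}\ \langle u,\vec s\,\rangle=p\ \mathsf{in}\ \mathsf{let}\ \langle y,u'\rangle=g\,u\ \mathsf{in}\ \langle y,\langle u',\vec s\,\rangle\rangle,\\
\mathsf{get}_i&:=\lambda p.\,\mathsf{let}\ \langle u,\vec s\,\rangle=p\ \mathsf{in}\ \mathsf{let}\ \langle y,s'\rangle=\mathsf{pop}\,s_i\ \mathsf{in}\ \langle y,\langle u,s_1,\dots,s_{i-1},s',s_{i+1},\dots,s_k\rangle\rangle,\\
\mathsf{new}\ \vec t\ \mathsf{in}\ t&:=\lambda u.\,\mathsf{let}\ \langle y,p\rangle=t\,\langle u,\vec t\,\rangle\ \mathsf{in}\ \mathsf{let}\ \langle u',\vec s\,\rangle=p\ \mathsf{in}\\
&\qquad\quad\mathsf{let}\ \langle\rangle=\mathsf{disc}\,s_1\ \mathsf{in}\ \cdots\ \mathsf{let}\ \langle\rangle=\mathsf{disc}\,s_k\ \mathsf{in}\ \langle y,u'\rangle.
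\end{aligned}$$

Closed accessors are built by

$$\mathsf{id}:=\lambda g.g,\qquad c\circ d:=\lambda g.\,c\,(d\,g),\qquad c\star g:=\lambda g'.\,(d\leftarrow g;\ c\,(d\,g')).$$

The term $c\star g$ composes $c$ with an accessor that $g$ fetches from the world. It is closed whenever $c$ and $g$ are. So once a stream of accessors has been stored, it can be replaced by a closed term, which may be used and boxed as often as we like.

**Lemma 5.1.** *Let $U':=U\otimes\ !A_1\otimes\dots\otimes\ !A_k$. The following typings are derivable, with linear contexts combined disjointly.*

1. *If $t:A$, then $\mathsf{ret}\ t:\mathsf{St}(U,A)$. If $t:\mathsf{St}(U,A)$, and $t':\mathsf{St}(U,B)$ under $x:A$, then $(x\leftarrow t;t'):\mathsf{St}(U,B)$.*
2. *$\mathsf{old}:\mathsf{Acc}(U,U')$ and $\mathsf{get}_i:\mathsf{St}(U',A_i)$.*
3. *If $t_i:\ !A_i$ for all $i$, and $t:\mathsf{St}(U',B)$, then $\mathsf{new}\ \vec t\ \mathsf{in}\ t:\mathsf{St}(U,B)$.*
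4. *$\mathsf{id}:\mathsf{Acc}(U,U)$. If $c:\mathsf{Acc}(V,U)$ and $d:\mathsf{Acc}(W,V)$, then $c\circ d:\mathsf{Acc}(W,U)$.*
5. *If $c:\mathsf{Acc}(V,U)$ and $g:\mathsf{St}(U,\mathsf{Acc}(W,V))$, then $c\star g:\mathsf{Acc}(W,U)$.*

*Proof.* Every bound variable in the definitions occurs exactly once, and the types can be read off from the derived rules for tuples. In (5), take $g':\mathsf{St}(W,Y)$ and $d:\mathsf{Acc}(W,V)$. Then $d\,g':\mathsf{St}(V,Y)$, and so $c\,(d\,g'):\mathsf{St}(U,Y)$. ∎

Popping a box returns the same box, so our computations leave the world syntactically unchanged. For closed terms we write:

- $t\Downarrow_uy$ if $t\,u\to^*\langle y,u\rangle$;
- $c:w\le u$ if, for all closed $g$ and $y$, $\ g\Downarrow_wy$ implies $c\,g\Downarrow_uy$.

If $t\to^*t'$ and $t'\Downarrow_uy$, then $t\Downarrow_uy$. We use this without comment.

**Lemma 5.2.** *Let $u':=\langle u,!t_1,\dots,!t_k\rangle$.*

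1. *$\mathsf{ret}\ y\Downarrow_uy$. If $t\Downarrow_uy$ and $t'[y/x]\Downarrow_uz$, then $(x\leftarrow t;t')\Downarrow_uz$.*
2. *$\mathsf{old}:u\le u'$ and $\mathsf{get}_i\Downarrow_{u'}t_i$.*
3. *If $t\Downarrow_{u'}y$, then $(\mathsf{new}\ !t_1,\dots,!t_k\ \mathsf{in}\ t)\Downarrow_uy$.*
4. *$\mathsf{id}:u\le u$. If $c:v\le u$ and $d:w\le v$, then $c\circ d:w\le u$.*
5. *If $c:v\le u$, $\ g\Downarrow_ud$ and $d:w\le v$, then $c\star g:w\le u$.*

*Proof.* Items (1)–(3) follow by reducing the $\mathsf{let}$s in order, using $\mathsf{pop}\ !t_i\to\langle t_i,!t_i\rangle$ and $\mathsf{disc}\ !t_i\to\langle\rangle$. For (4) and (5), suppose $g'\Downarrow_wy$. Then $d\,g'\Downarrow_vy$, hence $c\,(d\,g')\Downarrow_uy$. This gives (4), and with (1) it gives (5). ∎

### 5.2. The translation

A source type is interpreted by the type of its stacks, as a function of the world. For $S$ of kind $*\Rightarrow*$, abbreviate

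$$\mathsf{Cl}(S,W):=\forall U.\forall V.\ !\mathsf{Acc}(W,U)\multimap\ !\mathsf{Acc}(V,U)\multimap S\,V\multimap\mathsf{St}(U,\mathbf N).$$

This is the type of code created in the world $W$. Such code runs in any later world $U$, against a stack created in a world $V$.

**Definition 5.3** (Translation of types). Put $*^\circ:=*\Rightarrow*$ and $(\kappa\Rightarrow\kappa')^\circ:=\kappa^\circ\Rightarrow\kappa'^\circ$. A variable of kind $\kappa$ becomes a variable of kind $\kappa^\circ$, and

$$X^\circ:=X,\qquad(\lambda X.A)^\circ:=\lambda X.A^\circ,\qquad(A\,B)^\circ:=A^\circ B^\circ,\qquad\iota^\circ:=\lambda V.\mathbf 1,$$

$$\big(\forall\vec X.(A\to B)\big)^\circ:=\lambda V.\ \exists\vec X\,W_1\,V_1.\ \ !\mathsf{Cl}(A^\circ,W_1)\otimes\ !\mathsf{Acc}(W_1,V)\otimes\ !\mathsf{Acc}(V_1,V)\otimes B^\circ V_1.$$

Finally, $H(A):=\forall W.\,\mathsf{Cl}(A^\circ,W)$.

We have $(A[C/X])^\circ=A^\circ[C^\circ/X]$, so the translation respects $\beta$-conversion. Also $\mathrm{ord}(\kappa^\circ)=\mathrm{ord}(\kappa)+1$, and all new variables have kind $*$. Order $n$ is therefore sent to order $n+1$. In particular, the types of $\mathsf T$ are sent to second-order types.

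An *address map* $\rho$ assigns to each source variable $x$ a pair $(g_x,c_x)$ of closed terms. The first fetches the code of $x$. The second is an accessor to the world in which that code was created.

We also allow a special source symbol $h$, which marks the hole in the three contexts

$$K_{\mathsf{It}}:=\lambda f.\lambda x.\,[\ ]\,f\,(f\,x),\qquad K_{\mathsf S}:=\lambda x.\,[\ ]\,(\mathsf S\,x),\qquad K_0:=[\ ]\,0.$$

For each of these contexts, put $K^\flat:=\lambda h.[\![K[h]]\!]\emptyset$.

**Definition 5.4** (Translation of terms). In each clause, $\mathsf{old}$ and $\mathsf{get}_i$ are taken for the number of streams allocated by that clause, and

$$\mathsf a:=\mathsf{old}\star\mathsf{get}_1,\qquad\mathsf b:=\mathsf{old}\star\mathsf{get}_2.$$

We set $[\![h]\!]\rho:=h$, and

$$\begin{aligned}
[\![x]\!]\rho&:=\lambda e\,e'\,s.\ \mathsf{new}\ e,e'\ \mathsf{in}\ \big(f\leftarrow\mathsf a\,g_x;\ f\ \,!(\mathsf a\circ c_x)\ \,!\mathsf b\ \,s\big)\\
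[\![M\,N]\!]\rho&:=\lambda e\,e'\,s.\ \mathsf{new}\ e,e'\ \mathsf{in}\ [\![M]\!]\rho\ \,!\mathsf a\ \,!\mathsf{id}\ \,\langle\,![\![N]\!]\rho,\ !\mathsf a,\ !\mathsf b,\ s\rangle\\
[\![\lambda x.M]\!]\rho&:=\lambda e\,e'\,s.\ \mathsf{let}\ \langle q,d,d',s'\rangle=s\ \mathsf{in}\ \mathsf{new}\ e,e',q,d,d'\ \mathsf{in}\ [\![M]\!]\rho'\ \,!\mathsf{id}\ \,!(\mathsf b\star\mathsf{get}_5)\ \,s'\\
[\![0]\!]\rho&:=\lambda e\,e'\,s.\ \mathsf{new}\ e,e'\ \mathsf{in}\ \mathsf{let}\ \langle\rangle=s\ \mathsf{in}\ \mathsf{ret}\ \mathsf{zero}\\
[\![\mathsf S\,M]\!]\rho&:=\lambda e\,e'\,s.\ \big(y\leftarrow[\![M]\!]\rho\ e\ e'\ s;\ \mathsf{ret}\,(\mathsf{succ}\ y)\big)\\
[\![\mathsf{It}\,M]\!]\rho&:=\lambda e\,e'\,s.\ \mathsf{new}\ e,e'\ \mathsf{in}\ \big(y\leftarrow[\![M]\!]\rho\ \,!\mathsf a\ \,!\mathsf{id}\ \langle\rangle;\ \ y\ \,!K_{\mathsf{It}}^\flat\ \,[\![\hat0]\!]\emptyset\ \,!\mathsf{id}\ \,!\mathsf b\ \,s\big)
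\end{aligned}$$

In the clause for abstraction,

$$\rho'(x):=(\mathsf{get}_3,\ \mathsf b\star\mathsf{get}_4),\qquad\rho'(z):=(\mathsf a\,g_z,\ \mathsf a\circ c_z)\quad\text{for }z\ne x.$$

The last clause is not circular, because $K_{\mathsf{It}}$ and $\hat0$ contain no $\mathsf{It}$. If $M$ does not contain $h$, then $[\![M]\!]\rho$ is closed. In the three contexts, $h$ never occurs in an argument. Hence every box above is closed.

The term $[\![M]\!]\rho$ depends only on the values of $\rho$ at the free variables of $M$. For closed $M$ we therefore write $[\![M]\!]$, and for each of the three contexts we have

$$K^\flat\,[\![M]\!]\to[\![K[M]]\!].\tag{2}$$

Since $\widehat{k+1}=K_{\mathsf{It}}[\hat k]$, equations (1) and (2) give

$$\underline k\ \,!K_{\mathsf{It}}^\flat\ \,[\![\hat0]\!]\ \to^*\ [\![\hat k]\!].\tag{3}$$

This is why $\hat k$ was defined by tail recursion. The previous iterate stands in head position, where the translation is linear. Iteration at an arbitrary source type is thus reduced to iteration of a closed linear function.

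### 5.3. Typing

An address map $\rho$ *matches $\Gamma$ at $W$* if for each $x:A$ in $\Gamma$ there is a type $W_x$ such that

$$\vdash g_x:\mathsf{St}(W,\mathsf{Cl}(A^\circ,W_x))\qquad\text{and}\qquad\vdash c_x:\mathsf{Acc}(W_x,W).$$

**Lemma 5.5** (Typing).

1. *If $\Gamma\vdash M:A$ and $\rho$ matches $\Gamma$ at $W$, then $\vdash[\![M]\!]\rho:\mathsf{Cl}(A^\circ,W)$. In particular, $\vdash[\![M]\!]:H(A)$ if $M$ is closed.*
2. *For all types $A$ and $B$,*
$$\vdash K_{\mathsf{It}}^\flat:H(I(A))\multimap H(I(A)),\quad\vdash K_{\mathsf S}^\flat:H(\iota\to B)\multimap H(\iota\to B),\quad\vdash K_0^\flat:H(\iota\to B)\multimap H(B).$$

*Proof.* We prove (1) by induction on the derivation, for all $W$ and $\rho$. Take fresh $U$ and $V$, and assume

$$e:\ !\mathsf{Acc}(W,U),\qquad e':\ !\mathsf{Acc}(V,U),\qquad s:A^\circ V.$$

We must give the body of the clause the type $\mathsf{St}(U,\mathbf N)$. Let $U'$ be the extension of $U$ by the streams allocated in that clause. By Lemma 5.1,

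$$\vdash\mathsf a:\mathsf{Acc}(W,U'),\qquad\vdash\mathsf b:\mathsf{Acc}(V,U'),$$

and it suffices to give the term under $\mathsf{new}$ the type $\mathsf{St}(U',\mathbf N)$. By *running code at $(U_0,V_0)$* we mean instantiating its two outer quantifiers with $U_0$ and $V_0$.

*Variable.* We have $\mathsf a\,g_x:\mathsf{St}(U',\mathsf{Cl}(A^\circ,W_x))$ and $\mathsf a\circ c_x:\mathsf{Acc}(W_x,U')$. Run $f$ at $(U',V)$.

*Application.* Let $M:\forall\vec X.(B\to B')$ and $N:B[\vec C/\vec X]$, with $A=B'[\vec C/\vec X]$. By the induction hypothesis, $[\![N]\!]\rho$ is a closed term of type $\mathsf{Cl}(B^\circ[\vec C^\circ/\vec X],W)$, so it can be boxed. With the witnesses $\vec X:=\vec C^\circ$, $W_1:=W$ and $V_1:=V$, we obtain

$$\langle\,![\![N]\!]\rho,\ !\mathsf a,\ !\mathsf b,\ s\rangle:\big(\forall\vec X.(B\to B')\big)^\circ\,U'.$$

Run $[\![M]\!]\rho$ at $(U',U')$.

*Abstraction.* Let $A=\forall\vec X.(B\to B')$. Opening $s$, with $\vec X$, $W_1$ and $V_1$ fresh, gives

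$$q:\ !\mathsf{Cl}(B^\circ,W_1),\qquad d:\ !\mathsf{Acc}(W_1,V),\qquad d':\ !\mathsf{Acc}(V_1,V),\qquad s':B'^\circ V_1.$$

By Lemma 5.1,

$$\mathsf{get}_3:\mathsf{St}(U',\mathsf{Cl}(B^\circ,W_1)),\qquad\mathsf b\star\mathsf{get}_4:\mathsf{Acc}(W_1,U'),\qquad\mathsf b\star\mathsf{get}_5:\mathsf{Acc}(V_1,U').$$

For $z:C$ in $\Gamma$ we also have $\mathsf a\,g_z:\mathsf{St}(U',\mathsf{Cl}(C^\circ,W_z))$ and $\mathsf a\circ c_z:\mathsf{Acc}(W_z,U')$. Hence $\rho'$ matches $\Gamma,x:B$ at $U'$, and the induction hypothesis gives $[\![M]\!]\rho':\mathsf{Cl}(B'^\circ,U')$. Run this code at $(U',V_1)$. After $\mathsf{new}$ the type is $\mathsf{St}(U,\mathbf N)$, which mentions none of $\vec X,W_1,V_1$. The existential elimination is therefore legal.

*Zero and successor.* Here $s:\mathbf 1$. For the successor, run $[\![M]\!]\rho$ at $(U,V)$. Lemma 5.1(1) concludes both cases.

*The contexts.* The application and abstraction clauses use $[\![M]\!]$ exactly once, and outside all boxes. Those two cases therefore remain valid when $[\![M]\!]$ carries one linear hypothesis $h:H(C)$, provided $\vec X$ is empty in each abstraction. Moreover, $h$ itself has type $\mathsf{Cl}(C^\circ,W)$ for every $W$. This proves (2), using only the cases already treated. The same cases give $[\![\hat0]\!]:H(I(B))$ for every $B$.

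*Iterator.* Let $A=I(B)$. Run $[\![M]\!]\rho$ at $(U',U')$, which gives $y:\mathbf N$. Instantiating $y$ at $H(A)$ gives

$$y\ \,!K_{\mathsf{It}}^\flat\ \,[\![\hat0]\!]:H(A).$$

Instantiate the quantifier of $H(A)$ with $U'$, and run the resulting code at $(U',V)$. ∎

These instantiations are exactly what [ACG24b] forbids: the world $U'$ contains streams, and is substituted for a quantified variable.

### 5.4. Simulation

**Definition 5.6.** An address map $\rho$ *encodes the environment $\eta$ at $w$* if the following holds, by induction on $\eta$. Whenever $\eta(x)=(N,\eta_1)$, there are $\rho_1$ and $w_1$ such that

$$g_x\Downarrow_w[\![N]\!]\rho_1,\qquad c_x:w_1\le w,\qquad\rho_1\text{ encodes }\eta_1\text{ at }w_1.$$

The term $\langle\rangle$ *encodes the stack* $\varepsilon$ at every $v$. The term

$$\langle\,![\![N]\!]\rho_1,\ !d,\ !d',\ s'\rangle$$

encodes the stack $(N,\eta_1)\cdot\pi$ at $v$ if there are $w_1$ and $v_1$ such that $d:w_1\le v$ and $d':v_1\le v$, the map $\rho_1$ encodes $\eta_1$ at $w_1$, and $s'$ encodes $\pi$ at $v_1$.

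**Lemma 5.7** (Simulation). *Suppose that $(M,\eta,\pi)\downarrow m$, that $\rho$ encodes $\eta$ at $w$, and that $s$ encodes $\pi$ at $v$. If $c:w\le u$ and $c':v\le u$, then*

$$[\![M]\!]\rho\ \,!c\ \,!c'\ \,s\ \Downarrow_u\ \underline m.$$

*Proof.* We use induction on the derivation of $(M,\eta,\pi)\downarrow m$. Let $u'=\langle u,!c,!c',\dots\rangle$ be the world allocated by the clause for $M$. By Lemma 5.2(2) and (5),

$$\mathsf a:w\le u'\qquad\text{and}\qquad\mathsf b:v\le u'.$$

By Lemma 5.2(3), it suffices to show that the term under $\mathsf{new}$ returns $\underline m$ at $u'$.

*Variable.* Let $\eta(x)=(N,\eta_1)$, and take $\rho_1$ and $w_1$ from Definition 5.6. Then $\mathsf a\,g_x\Downarrow_{u'}[\![N]\!]\rho_1$ and $\mathsf a\circ c_x:w_1\le u'$. The induction hypothesis for $(N,\eta_1,\pi)$ gives

$$[\![N]\!]\rho_1\ \,!(\mathsf a\circ c_x)\ \,!\mathsf b\ \,s\Downarrow_{u'}\underline m.$$

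Conclude by Lemma 5.2(1).

*Application.* The tuple $\langle\,![\![N]\!]\rho,!\mathsf a,!\mathsf b,s\rangle$ encodes $(N,\eta)\cdot\pi$ at $u'$, with $w_1:=w$ and $v_1:=v$. Apply the induction hypothesis with the accessors $\mathsf a:w\le u'$ and $\mathsf{id}:u'\le u'$.

*Abstraction.* Here $\pi=(N,\eta_1)\cdot\pi'$ and $s=\langle\,![\![N]\!]\rho_1,!d,!d',s'\rangle$, with $w_1$ and $v_1$ as in Definition 5.6. The new world is

$$u'=\langle u,\ !c,\ !c',\ ![\![N]\!]\rho_1,\ !d,\ !d'\rangle.$$

By Lemma 5.2,

$$\mathsf{get}_3\Downarrow_{u'}[\![N]\!]\rho_1,\qquad\mathsf b\star\mathsf{get}_4:w_1\le u',\qquad\mathsf b\star\mathsf{get}_5:v_1\le u'.$$

For $z\ne x$, the term $\mathsf a\,g_z$ returns at $u'$ the code that $g_z$ returns at $w$. Also, $c_z:w_z\le w$ implies $\mathsf a\circ c_z:w_z\le u'$. Thus $\rho'$ encodes $\eta[x\mapsto(N,\eta_1)]$ at $u'$. Since $s'$ encodes $\pi'$ at $v_1$, the induction hypothesis applies with the accessors $\mathsf{id}$ and $\mathsf b\star\mathsf{get}_5$.

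*Zero and successor.* Here $s=\langle\rangle$. The first case follows from $\mathsf{ret}\ \mathsf{zero}\Downarrow_{u'}\underline0$. The second allocates nothing. It follows from the induction hypothesis, Lemma 5.2(1), and $\mathsf{succ}\ \underline m=\underline{m+1}$.

*Iterator.* The premises are $(M,\eta,\varepsilon)\downarrow k$ and $(\hat k,\emptyset,\pi)\downarrow m$. The first induction hypothesis gives

$$[\![M]\!]\rho\ \,!\mathsf a\ \,!\mathsf{id}\ \langle\rangle\Downarrow_{u'}\underline k.$$

By (3), the continuation then reduces to $[\![\hat k]\!]\ \,!\mathsf{id}\ \,!\mathsf b\ \,s$. The empty address map encodes the empty environment at $u'$. So the second induction hypothesis shows that this term returns $\underline m$ at $u'$. ∎

### 5.5. Completeness theorem

It remains to pass the inputs and read the output. Define

$$\mathsf{feed}:=\lambda y.\lambda h.\ K_0^\flat\,(y\ \,!K_{\mathsf S}^\flat\ \,h),$$
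$$\mathsf{run}:=\lambda h.\ \mathsf{let}\ \langle y,u\rangle=h\ \,!\mathsf{id}\ \,!\mathsf{id}\ \langle\rangle\ \langle\rangle\ \mathsf{in}\ \mathsf{let}\ \langle\rangle=u\ \mathsf{in}\ y.$$

**Lemma 5.8.** *We have $\vdash\mathsf{feed}:\mathbf N\multimap H(\iota\to B)\multimap H(B)$ and $\vdash\mathsf{run}:H(\iota)\multimap\mathbf N$. Moreover, for closed $M$:*

1. *If $M:\iota\to B$, then $\mathsf{feed}\ \underline k\ [\![M]\!]\to^*[\![M']\!]$ for some closed $M':B$ with $M'\to^*M\,\bar k$.*
2. *If $M:\iota$ is convertible to $\bar m$, then $\mathsf{run}\ [\![M]\!]\to^*\underline m$.*

*Proof.* The type of $\mathsf{feed}$ follows from Lemma 5.5(2). For $\mathsf{run}$, instantiate all three worlds with $\mathbf 1$.

For (1), put $M_0:=M$ and $M_{j+1}:=\lambda x.\,M_j\,(\mathsf S\,x)$. By equations (1) and (2), $\mathsf{feed}\ \underline k\ [\![M]\!]\to^*[\![M_k\,0]\!]$. Furthermore, $M_k\,0\to^*M\,\bar k$.

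For (2), Lemma 2.6 gives $(M,\emptyset,\varepsilon)\downarrow m$. Apply Lemma 5.7 with $u=v=w=\langle\rangle$ and $c=c'=\mathsf{id}$. ∎

**Theorem 5.9** (Completeness). *For every $n\ge1$, we have $\mathcal F_n\subseteq\mathcal P^c_{n+1}$.*

*Proof.* Let $f:\mathbb N^r\to\mathbb N$ be in $\mathcal F_n$, and let $M$ be the term given by Lemma 2.4. By Lemmas 5.5 and 5.8, the term

$$\lambda y_1\dots\lambda y_r.\ \mathsf{run}\,\big(\mathsf{feed}\ y_r\,(\cdots(\mathsf{feed}\ y_1\ [\![M]\!])\cdots)\big)$$

has type $\mathbf N\multimap\dots\multimap\mathbf N$ in $\mathsf{PF}^c_{n+1}$. On $\underline{k_1},\dots,\underline{k_r}$ it reduces to $\mathsf{run}\,[\![M']\!]$, where $M':\iota$ is convertible to $M\,\bar k_1\cdots\bar k_r$. By Lemma 5.8(2), this reduces to $\underline{f(k_1,\dots,k_r)}$. ∎

Together with Theorems 2.2 and 4.1, this gives the announced results.

**Corollary 5.10.**

1. *$\mathcal P^c_\omega=\mathcal P_\omega=\mathcal F_\omega$. This is exactly the class of provably total recursive functions of higher-order arithmetic.*
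2. *$\mathcal P^c_2$ contains every provably total recursive function of Peano arithmetic. In particular, it contains Ackermann's function and every level below $\varepsilon_0$ of the fast-growing hierarchy.*
3. *$\mathcal P^c_3$ contains every provably total recursive function of second-order arithmetic.*

## 6. Conclusion and future work

In the presence of higher-order polymorphism, the ability to pop a stream of closed programs gives all the computational strength of contraction. Already at order two, removing the side condition on instantiation takes the representable functions from polynomial time to at least those of Peano arithmetic. Unlike the bounds for soft and light linear logic, the bounds for parsimonious logic therefore rest on the restriction of polymorphism.

**The exact cost of parsimony.** At finite orders we have proved only $\mathcal F_n\subseteq\mathcal P_{n+1}\subseteq\mathcal F_{n+1}$. We conjecture that $\mathcal P_2=\mathcal F_1$. Our reason is heuristic. A stream has a single tail, so its consumer follows one branch of an unfolded proof, whereas contraction can spread it over a whole tree. This may allow quantification over reducibility candidates to be replaced by arithmetical quantification.

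**Non-wellfounded proofs.** The second-order terms constructed here correspond to derivations whose promotions all have empty context. Under the translation of [ACG24b], these promotions unfold into periodic non-wellfounded boxes. It is natural to ask for global conditions on such coderivations, weaker than $!$-free instantiation, that capture classes between polynomial time and $\mathsf T$.
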